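\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoetoile}{Theorem}
\newtheorem*{coroetoile}{Corollary}
\newtheorem*{propetoile}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\mJ}{\mathcal{J}}

\title{Chains and antichains in $C$-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a dense $C$-minimal structure whose canonical tree $T$ is infinitely branching and has densely ordered branches. Cubides Kovacsics stated that the domain of a definable locally constant function $f:M\rightarrow T$ splits into finitely many cells, each mapped onto a chain or an antichain. We show that this can fail, determine exactly the structures in which it holds, and give a short proof for all of them which does not need local constancy. They include all $C$-minimal expansions of algebraically closed valued fields. A weaker decomposition holds in every $M$.
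\end{abstract}

\maketitle

This paper concerns partial definable functions $f:M\rightarrow T$, where $M$ is a dense $C$-minimal structure and $T$ is its canonical tree. As in \cite{CK}, there are infinitely many cones at each node and the branches are densely ordered. The main theorem of \cite{CK} asserts that if $f$ is locally constant, then $\dom(f)$ is a finite union of cells on each of which the range of $f$ is a chain or an antichain.

That statement cannot be proved in full generality, because it is false (Proposition \ref{example}). We prove it in every structure in which it is true. Call a chain of $T$ \emph{leafless} if no leaf lies above it; in an ultrametric space this is a nest of balls with empty intersection. Call two chains \emph{incomparable} if no element of one is comparable with an element of the other. The missing hypothesis is:
\begin{equation}\label{F}\tag{\textbf{F}}
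\text{every definable family of pairwise incomparable leafless chains is finite.}
\end{equation}

\begin{theoetoile}
Assume \eqref{F} and let $f:M\rightarrow T$ be any partial definable function. Then there is a partition of $\dom(f)$ into cells $D_1,\ldots,D_n$, possibly over new parameters, such that each $f(D_i)$ is an antichain or a chain. If \eqref{F} fails, then this conclusion fails for some locally constant definable $f$.
\end{theoetoile}

The motivating case of valued fields needs no extra hypothesis, and a version of the decomposition survives in general.

\begin{coroetoile}
The decomposition exists whenever $M$ is definably maximal or is a $C$-minimal expansion of an algebraically closed valued field.
\end{coroetoile}

\begin{propetoile}
Without \eqref{F}, the cells can still be chosen so that each $f(D_i)$ is a union of pairwise incomparable chains.
\end{propetoile}

The argument of \cite{CK}, the only earlier one we know, treats four cases according to the shape of the fibres of $f$. It uses the Haskell--Macpherson theorem on the local behavior of functions into $T$, a finiteness result of Delon, and auxiliary $C$-minimal structures on antichains. We replace all of this by one lemma: an infinite chain in the range forces $f$ to be a strictly monotone function of $\inf(\,\cdot\,,b)$ along some interval $(a,b)$. It then remains to glue these intervals and count them. Apart from the definition of $C$-minimality, the argument uses only the o-minimality of branches and the o-minimal monotonicity theorem.

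Some ideas are borrowed. That infinite chains in the range come from fibres which are $1$-level sets was observed in \cite{CK}, and our function $h$ is the function $\hat f$ of that paper. In Lemma \ref{key}, Step 1 is a variant of the standard fact that the cones at a node cannot be definably mapped onto an infinite chain, and Step 2 is the usual star-or-comb argument for trees. The device of Step 3 is used by Cubides Kovacsics and Delon for germs at infinity in valued fields \cite[Theorem 3.1]{CKD}; see also \cite[Theorem 2.12]{J}.

Section 1 fixes notation and collects the basic facts. The theorem is proved in Section 2. Section 3 contains the counterexample, the corollary and the proposition.

\section{$C$-minimality}

We follow the notation of \cite{CK}, except that we write $a\wedge b$ for $\inf(a,b)$; see \cite{HM,MS,D11} for background. A $C$-set $M$ is the set of leaves of a meet semi-lattice tree $T(M)$, interpretable in $M$, in which every element is a meet of two leaves, and
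$$C(\alpha,\beta,\gamma)\Leftrightarrow \alpha\wedge\beta<\beta\wedge\gamma.$$
The elements of $T:=T(M)\setminus M$ are the \emph{nodes}. The \emph{branch} of $\alpha\in M$ is $Br(\alpha):=\{a\in T(M):a\leq\alpha\}$. For $a<b$ in $T(M)$, the \emph{interval} $(a,b)$ is $\{c\in T:a<c<b\}$, and
\begin{align*}
\Lambda_a&:=\{\alpha\in M:a\leq\alpha\},\\
\Gamma_a(b)&:=\{\alpha\in M:a<\alpha\wedge b\},\\
\Lambda_a(b)&:=\Lambda_a\setminus\Gamma_a(b)=\{\alpha\in M:\alpha\wedge b=a\}.
\end{align*}
The sets $\Gamma_a(b)$ are the \emph{cones at $a$}. They partition $\Lambda_a$, and cones form a basis for the topology of $M$. If $J\subseteq T$ is a chain with no greatest element (for instance a leafless one) and $a\in J$, we write $\Lambda_a(J)$ for $\Lambda_a(b)$, where $b$ is any element of $J$ above $a$. The sets $\Lambda_a(J)$, for $a\in J$, are non-empty, open and pairwise disjoint. Their union is denoted by $D_J$.

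An expansion $M$ of a $C$-set is \emph{$C$-minimal} if, in every structure elementarily equivalent to $M$, every definable set in one variable is given by a quantifier-free formula in the language $\{C\}$. Definable always means definable with parameters. Throughout, $M$ is $C$-minimal, there are infinitely many cones at each node, and each $Br(\alpha)$ is densely ordered. These assumptions pass to elementary extensions.

Every definable subset of $M$ is a finite disjoint union of \emph{cells} \cite[Lemma 2.9]{HM}. We need to know nothing else about cells, since our conclusions are preserved when a partition is refined.

We say that $X$ \emph{splits} $Y$ if $Y$ meets both $X$ and its complement.

\begin{lemma}\label{split}
For every definable family of subsets of $M$ there is an integer $N$ such that each member $X$ satisfies the following.
\begin{enumerate}
\item If $X$ meets more than $N$ cones at a node $a$, then it contains all but at most $N$ cones at $a$.
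\item For each $\delta\in M$, $X$ splits $\Lambda_a(\delta)$ for at most $N$ nodes $a<\delta$.
\item For each antichain $A\subseteq T$, $X$ splits $\Lambda_a$ for at most $N$ nodes $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness there is $N$ such that each $X$ is given by a quantifier-free $\{C\}$-formula over a set $E\subseteq M$ with $|E|\leq N$. If $\alpha$ lies in a cone at $a$ that misses $E$, then $\alpha\wedge\gamma=a\wedge\gamma$ for all $\gamma\in E$, and these meets determine the quantifier-free $\{C\}$-type of $\alpha$ over $E$. So $X$ does not split the union of the cones at $a$ that miss $E$. All three statements follow, because $E$ meets at most $N$ members of a family of pairwise disjoint sets.
\end{proof}

\begin{lemma}\label{omin}\leavevmode
\begin{enumerate}
\item A definable subset of a branch is a finite union of points and intervals (with $-\infty$ allowed as an endpoint). Their number is bounded in definable families.
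\item A definable partial function from a branch to a branch which has infinite range is strictly monotone on some interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Lemma 2.7]{HM} together with compactness. For (2), remove the endpoints of the two branches and place copies of them one after the other, with a new point in between. With the relations definable in $M$, this dense order is o-minimal by (1). By the monotonicity theorem \cite{PS}, the domain of the function is a finite union of points and of intervals on which it is constant or strictly monotone.
\end{proof}

\section{Definable functions to the canonical tree}

In this section $f:M\rightarrow T$ is a partial definable function.

\begin{definition}
Let $a<b$ in $T(M)$. The interval $(a,b)$ is \emph{monotone} (for $f$) if there is a strictly increasing or strictly decreasing map $h:(a,b)\rightarrow T$ such that, for each $c\in(a,b)$, $f$ is defined and equal to $h(c)$ on all of $\Lambda_c(b)$.
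\end{definition}

Since $f$ determines $h$, this is a first-order condition on $a$ and $b$.

\begin{lemma}\label{key}
If $M$ is $\aleph_1$-saturated and the range of $f$ contains an infinite chain, then there is a monotone interval.
\end{lemma}

\begin{proof}
By saturation, every countable chain lies in a branch. After restricting $f$, we may therefore assume that its range is an infinite subset of a branch. Let $D:=\dom(f)$, and let $N$ be given by Lemma \ref{split} for the sets $\{f\leq c\}$ and $\{f\geq c\}$, $c\in T$.

\medskip
\textbf{Step 1:} \emph{If $D$ meets more than $2N$ cones at $a$, then $f$ is defined and takes a single value $h(a)$ on the union of all but at most $2N$ cones at $a$.}

Take $2N+1$ points of $D$ in distinct cones at $a$, and let $c$ be the median of their images. Each of $\{f\leq c\}$ and $\{f\geq c\}$ meets more than $N$ cones at $a$, so it contains all but at most $N$ of them. Hence $h(a):=c$ works. This value is unique, as there are infinitely many cones at $a$, so the partial function $h$ is definable.

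\medskip
\textbf{Step 2:} \emph{Fix an infinite $Z\subseteq D$ on which $f$ is injective. There is $\delta\in M$ such that $\{\zeta\wedge\delta:\zeta\in Z\}$ is infinite.}

Suppose not. By Step 1, $Z$ meets only finitely many cones at each node. Put $Z_0:=Z$. Given an infinite $Z_n\subseteq Z$, pick $\zeta_n\in Z_n$. Infinitely many points of $Z_n\setminus\{\zeta_n\}$ have the same meet $a_n$ with $\zeta_n$, and infinitely many of those lie in a single cone at $a_n$. Let them form $Z_{n+1}$. Then $\zeta_n\wedge\zeta_m=a_n$ for all $m>n$, and $a_{n+1}=\zeta_{n+1}\wedge\zeta_{n+2}>a_n$. By saturation some $\delta$ satisfies $\zeta_n\wedge\delta=a_n$ for all $n$, a contradiction.

\medskip
\textbf{Step 3:} \emph{There is a monotone interval below $\delta$.}

Consider the definable sets
$$X:=\{\alpha\in D:f(\alpha)=h(\alpha\wedge\delta)\},\qquad B:=\{a<\delta:\Lambda_a(\delta)\subseteq X\}.$$
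Suppose that $\Lambda_a(\delta)$ meets $D$ and is split by neither $D$ nor $X$. Then it is contained in $D$, so it meets $X$ by Step 1, so $a\in B$. By Lemma \ref{split}(2), all but finitely many elements of $\{\zeta\wedge\delta:\zeta\in Z\}$ therefore lie in $B$. Thus $h(B)$ contains $f(\zeta)$ for infinitely many $\zeta\in Z$. By Lemma \ref{omin}(2), $h$ is strictly monotone on an interval contained in $B$.
\end{proof}

We no longer assume saturation. Let $W$ be the union of all monotone intervals. If $c$ lies in a monotone interval $(a,b)$, then by density
\begin{equation}\label{star}\tag{$\ast$}
f\text{ is constant on }\Lambda_c(b)\text{ and takes infinitely many values on }\Gamma_c(b).
\end{equation}
So the cone $\Gamma_c(b)$ and the value $h(c)$ do not depend on the interval. From now on $h:W\rightarrow T$ is the resulting definable function.

\begin{lemma}\label{glue}
If two monotone intervals meet, their union is a monotone interval.
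\end{lemma}

\begin{proof}
Let the intervals be $(a,b)$ and $(a',b')$. If $b$ and $b'$ were incomparable, then $c:=b\wedge b'$ would lie in both intervals and $\Gamma_c(b)\neq\Gamma_c(b')$, contrary to \eqref{star}. So the union is an interval. The intersection is infinite, so $h$ is monotone in the same direction on both intervals, and hence on their union.
\end{proof}

Lying in a common monotone interval is therefore a definable equivalence relation on $W$. We call its classes \emph{$f$-chains}. Every finite subset of an $f$-chain $J$ lies in a monotone interval contained in $J$. So $J$ is a convex chain with no least or greatest element, $h$ is strictly monotone on $J$, and $f(D_J)=h(J)$ is a chain. Put
$$D_0:=\dom(f)\setminus\bigcup\{D_J:J\text{ is an $f$-chain}\}.$$

\begin{lemma}\label{count}\leavevmode
\begin{enumerate}
\item $f(D_0)$ is a finite union of definable antichains.
\item The leafless $f$-chains are pairwise incomparable, and there are only finitely many other $f$-chains.
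\end{enumerate}
\end{lemma}

\begin{proof}
(1) By construction, $f\upharpoonright D_0$ has no monotone interval. This remains true in an $\aleph_1$-saturated elementary extension, where $f(D_0)$ thus contains no infinite chain, by Lemma \ref{key}. By compactness, the chains in $f(D_0)$ have bounded size. Now sort the elements of $f(D_0)$ by the number of elements of $f(D_0)$ below them.

(2) We first show that if two distinct $f$-chains $J,J'$ are not incomparable, then one lies entirely below the other. Say $a<a'$ with $a\in J$ and $a'\in J'$, and let $b\in J$ with $b>a$. By convexity $c:=b\wedge a'$ lies in $J$, so $c<a'$. If $c<b$, then $\Lambda_{a'}\subseteq\Lambda_c(b)$, which contradicts \eqref{star} applied at $c$ and at $a'$. So $b<a'$. Hence $J<a'$, and $J<J'$ because $J'$ is convex. In particular, leafless $f$-chains are pairwise incomparable.

If $J<J'$, the supremum of $J$ exists by Lemma \ref{omin}(1). It is not in $W$: a monotone interval containing it would meet $J$, making it the greatest element of $J$. So $J$ and $J'$ are separated by a point outside $W$. Define the \emph{height} of an $f$-chain to be the number of $f$-chains below it. Lemma \ref{omin}(1), applied to the sets $W\cap Br(\alpha)$, now shows that heights are bounded.

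Fix $k$. The $f$-chains $J$ of height $k$ are pairwise incomparable, and the union $U$ of the corresponding sets $D_J$ is definable. Suppose that such a $J$ lies below a leaf $\beta$, and pick $a\in J$. Then $U\cap\Lambda_a=D_J\cap\Lambda_a$ contains $\Lambda_a(J)$ but not $\beta$, so $U$ splits $\Lambda_a$. By Lemma \ref{split}(3), this happens for only finitely many $J$.
\end{proof}

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item $M$ satisfies \eqref{F}.
\item For every partial definable $f:M\rightarrow T$ there is a partition of $\dom(f)$ into cells $D_1,\ldots,D_n$ such that each $f(D_i)$ is an antichain or a chain.
\item The same holds for every locally constant partial definable $f:M\rightarrow T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Lemma \ref{count}(2) there are finitely many $f$-chains. The range of $f$ is the union of $f(D_0)$ and the chains $h(J)$, so by Lemma \ref{count}(1) it is a finite union of definable antichains and chains. Make these sets disjoint and decompose their preimages into cells. This gives (2), and (2) trivially implies (3).

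Suppose that $\mJ$ is an infinite definable family of pairwise incomparable leafless chains. The open sets $\Lambda_a(J)$, for $a\in J\in\mJ$, are pairwise disjoint. The function equal to $a$ on $\Lambda_a(J)$ is definable and locally constant, with range $\bigcup\mJ$. A chain meets at most one member of $\mJ$, and a member of $\mJ$, being an infinite chain, is not covered by finitely many antichains. So $\bigcup\mJ$ is not a finite union of chains and antichains, and (3) fails.
\end{proof}

The two alternatives in (2) exclude each other unless $f(D_i)$ is a single point.

\section{Leafless chains}

We first show that \eqref{F} does not follow from the standing assumptions. Valued fields are always non-trivially valued. We use the fact that every definable subset of a pure algebraically closed valued field is a finite Boolean combination of points and balls \cite[Theorem 4.11]{MS}.

\begin{proposition}\label{example}
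There is a dense $C$-minimal structure, with infinitely many cones at each node and densely ordered branches, in which the conditions of Theorem \ref{main} fail.
\end{proposition}

\begin{proof}
Let $(K,v)$ be an $\aleph_0$-saturated algebraically closed valued field with value group $vK$. Put $M:=K\times K^\times$, and call $M_i:=\{i\}\times K^\times$ a \emph{sheet}. For $\alpha=(i,x)$ and $\beta=(j,y)$, let $d(\alpha,\beta):=v(x-y)$ if $i=j$, and $d(\alpha,\beta):=-\infty$ otherwise. Equip $M$ with just the two relations
\begin{align*}
C(\alpha,\beta,\gamma)&\Leftrightarrow d(\alpha,\beta)<d(\beta,\gamma),\\
R((i,x),(j,y))&\Leftrightarrow i=j\text{ and }v(x)\leq v(y).
\end{align*}
Since $d$ satisfies the ultrametric inequality, $M$ is a $C$-set. Its tree has a root, whose cones are the sheets. The other nodes are the pairs $(i,B)$, where $B$ is a closed ball of $K$ with radius in $vK$. So there are infinitely many cones at each node, each branch has the dense order type of $\{-\infty\}\cup vK\cup\{\infty\}$, and no point of $M$ is isolated.

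We check $C$-minimality. Let $X\subseteq M$ be definable over a finite set $E$. Permuting the sheets is an automorphism of $M$, and so is multiplying the second coordinate on one sheet by an element of $K^\times$. Hence $X$ does not split the union of the sheets that miss $E$, and this union is the complement of finitely many cones. On each of the finitely many other sheets, $X\cap M_i=\{i\}\times X_i$, where $X_i$ is definable in $K$ and so is a finite Boolean combination of points and balls. For an open or closed ball $B$ with radius in $vK$, the set $\{i\}\times(B\setminus\{0\})$ is a cone or a set $\Lambda_a$ of $M$. Therefore $X$ is given by a quantifier-free $\{C\}$-formula.

This passes to every $M'\equiv M$. Indeed, $M$ is $\aleph_0$-saturated, being definable in $K$, so the type of any tuple $e$ of $M'$ is realized in $M$. For each formula $\phi(x,y)$ this type thus contains $\exists z\forall x(\phi(x,y)\leftrightarrow\psi(x,z))$ for some quantifier-free $\{C\}$-formula $\psi$.

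Finally, let $J_i:=\{(i,B):0\in B\}$. These chains are pairwise incomparable, and they are leafless because $(i,0)\notin M$. The map
$$f(i,x):=(i,\{y\in K:v(y)\geq v(x)\})$$
is definable, as $\Lambda_{f(\alpha)}=R(\alpha,M)$, and $J_i=f(M_i)$. So the $J_i$ form an infinite definable family, and \eqref{F} fails. The map $f$ itself is locally constant, and its range is not a finite union of chains and antichains.
\end{proof}

\begin{remark}
The root plays no role. One may graft this $M$ into the $C$-set $K$ in place of the valuation ring. The same automorphisms exist and the same verification applies, and now no branch has a least element.
\end{remark}

\begin{remark}
The example falls under Case 3 of the proof in \cite{CK}. There the set $B$ of bases of maximal cones on which $f$ is constant contains no infinite definable antichain, and it is inferred that $B$ is a finite union of chains. In the example $B=\bigcup_iJ_i$. Its definable antichains are finite, but they are arbitrarily large.
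\end{remark}

The next lemma shows that the chains of an infinite family as in \eqref{F} cannot be measured on a common scale.

\begin{lemma}\label{scale}
Let $\mJ$ be a definable family of pairwise incomparable leafless chains. Let $\rho$ be a definable partial function from $T$ to a branch, whose restriction to each $J\in\mJ$ is injective and has infinite range. Then $\mJ$ is finite.
\end{lemma}

\begin{proof}
For $c$ in the branch, let $X_c$ be the union of the sets $\Lambda_a(J)$ with $a\in J\in\mJ$ and $\rho(a)=c$. These nodes $a$ form an antichain, and $X_c$ splits each of the sets $\Lambda_a$. By Lemma \ref{split}(3), there is $N$ such that every $c$ lies in $\rho(J)$ for at most $N$ chains $J$.

By Lemma \ref{omin}(1), $\rho(J)$ contains an interval, and there is a least left endpoint $\ell(J)$ of such an interval (possibly $-\infty$). Finitely many intervals of a branch with the same left endpoint have a common point, so $\ell$ is at most $N$-to-one.

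Suppose that $\mJ$ is infinite. Then the definable set $\ell(\mJ)$ contains an interval $I_0$. Given an interval $I_n\subseteq I_0$, choose $J_n$ with $\ell(J_n)\in I_n$, and an interval $I_{n+1}\subseteq I_n\cap\rho(J_n)$ with left endpoint $\ell(J_n)$. The points $\ell(J_n)$ increase strictly, so the $J_n$ are distinct. But any point of $I_{N+1}$ lies in each of $\rho(J_0),\ldots,\rho(J_N)$, a contradiction.
\end{proof}

Following \cite{DM}, $M$ is \emph{definably maximal} if every definable chain of cones has non-empty intersection. Delon has constructed $C$-minimal valued fields without this property \cite[Th\'eor\`eme 5.4]{D12}, so the second case below is not contained in the first.

\begin{corollary}
The conditions of Theorem \ref{main} hold if $M$ is definably maximal, and also if $M$ is a $C$-minimal expansion of an algebraically closed valued field.
\end{corollary}

\begin{proof}
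In the first case there is no definable leafless chain $J$, since the cones $\Gamma_a(b)$ with $a<b$ in $J$ would have empty intersection. In the second case $T$ is the set of closed balls of finite radius. Apply Lemma \ref{scale} to the map sending a ball to the ball of the same radius centered at $0$.
\end{proof}

We end with the form of the theorem that holds without \eqref{F}.

\begin{proposition}
For every partial definable $f:M\rightarrow T$ there is a partition of $\dom(f)$ into cells $D_1,\ldots,D_n$ such that each $f(D_i)$ is a union of pairwise incomparable chains.
\end{proposition}

\begin{proof}
The conclusion says that comparability is an equivalence relation on $f(D_i)$. This property holds for chains and antichains and passes to subsets. Let $\mJ$ be the family of leafless $f$-chains. By Lemma \ref{count}, it suffices to partition $Y:=\bigcup_{J\in\mJ}h(J)$ into finitely many definable sets with the property. For $t\in Y$ put
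\begin{align*}
P(t)&:=\{J\in\mJ:h(J)\text{ has an element}\leq t\},\\
Q(t)&:=\{J\in P(t):h(J)\text{ has an element}\geq t\}\neq\emptyset.
\end{align*}
No $h(J)$ has a least element, so Lemma \ref{scale} applies to $P(t)$ and the restriction of $h$ to $\{a:h(a)\leq t\}$. Thus $P(t)$ is finite. The same is true in elementary extensions, so $|P(t)|$ is bounded by compactness.

Partition $Y$ according to the pair $(|P(t)|,|Q(t)|)$, and let $s,t$ lie in the same part. If $s\leq t$, then $P(s)\subseteq P(t)$, so $P(s)=P(t)$. It follows that $Q(t)\subseteq Q(s)$, so $Q(s)=Q(t)$. Conversely, if $Q(s)=Q(t)$, then $s$ and $t$ have a common upper bound in some chain $h(J)$, so they are comparable. On each part, comparability is therefore the equivalence relation $Q(s)=Q(t)$.
\end{proof}

\end{document}
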